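\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ex}{\mathbf{e}}

\title{Random weakly separated collections of triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximal weakly separated collections of $k$-subsets of $\{1,\dots,n\}$ index the clusters of Pl\"ucker coordinates of the Grassmannian $\Gr(k,n)$. For $k=2$ they are the triangulations of a polygon, counted by the Catalan numbers. We solve the asymptotic enumeration problem for $k=3$: the number of maximal collections is equivalent to $c\,\gamma^n n^{-3/2}$. We also prove that a uniform maximal collection of triples, drawn in the disk, converges in distribution to the Brownian triangulation. An asymptotic formula of the same form is obtained for the second hypercatalan numbers of Olarte and Santos. The proofs rest on a decomposition into blocks arranged along a Galton--Watson tree, the main point being that the size of a block has exponential moments.
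\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the number and the shape of large weakly separated collections. Identify $j\in[n]=\{1,\dots,n\}$ with the vertex $e^{-2\mathrm{i}\pi j/n}$ of a regular polygon $P_n$. Two $k$-element subsets $I,J$ of $[n]$ are \emph{weakly separated} if no chord joining two points of $I\setminus J$ crosses a chord joining two points of $J\setminus I$. A \emph{maximal collection} is a family of pairwise weakly separated $k$-subsets which is maximal for inclusion. These notions go back to Leclerc and Zelevinsky \cite{LZ} and Scott \cite{Scott}. Oh, Postnikov and Speyer \cite{OPS} proved that all maximal collections have $k(n-k)+1$ elements (see also \cite{DKK}). They also showed that maximal collections are exactly the clusters of $\Gr(k,n)$ made of Pl\"ucker coordinates, and exactly the families of face labels of Postnikov's reduced plabic graphs \cite{Post} for the top cell.

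When $k=2$, a maximal collection is the edge set of a triangulation of $P_n$, so their number is the Catalan number $C_{n-2}$. For $k\ge3$, small cases have been enumerated by computer. If $a_n$ is the number of maximal collections of triples, Early \cite[Appendix A]{Early} gives the values
\[
5,\ 34,\ 259,\ 2136,\ 18600,\ 168565,\ 1574298,\ 15051702
\]
for $5\le n\le12$. To our knowledge, no asymptotic formula was available for any $k\ge3$. A related sequence was studied by Olarte and Santos \cite[Section 7]{OS}. Their second \emph{hypercatalan numbers} count the hypertriangulations of level two of $P_n$, which correspond to the trivalent reduced plabic graphs for $\Gr(2,n)$ \cite{Gal}. They show that the number of these objects is
\begin{equation}\label{eq:h}
h_n=\sum_{T}\prod_{v\in[n]}C_{d_v},
\end{equation}
where $T$ ranges over the triangulations of $P_n$ and $d_v$ is the number of diagonals of $T$ at $v$. From this they derive exponential upper and lower bounds with different bases.

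The shape of a random maximal collection is also understood for $k=2$. Aldous \cite{Aldous1,Aldous2} proved that a uniform triangulation of $P_n$ converges, for the Hausdorff distance, to a random compact subset $\mathbf L(\ex)$ of the closed disk. This set is built from a Brownian excursion $\ex$ and is called the Brownian triangulation. It is also the limit of Boltzmann dissections with critical face weights of finite variance, as shown by Kortchemski \cite{Kor}, and of several other noncrossing configurations \cite{CK}.

We obtain both the enumeration and the scaling limit for $k=3$. Theorem \ref{thm:enum} states that there are positive constants $c,\gamma,c',\gamma'$ such that
\begin{equation}\label{eq:main}
a_n\sim c\,\gamma^n\,n^{-3/2},\qquad h_n\sim c'\,(\gamma')^n\,n^{-3/2}\qquad(n\to\infty).
\end{equation}
For a collection $\CC$ of triples, let $K(\CC)$ be the union of the chords $[i,j]$ such that $i$ and $j$ belong to a common member of $\CC$. These chords cross each other in general. Theorem \ref{thm:limit} shows that the crossings disappear at large scale: if $\CC_n$ is uniform among maximal collections of triples of $[n]$, then
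\[
K(\CC_n)\xrightarrow[n\to\infty]{(d)}\mathbf L(\ex).
\]
We have no closed form for the constants in \eqref{eq:main}, and the case $k\ge4$ remains open.

We now outline the argument. We first use the lifting of plabic graphs from one level to the next, due to Galashin \cite{Gal}, to write $a_n$ as a weighted count of triangulations. For dissections with face weights, the dual tree is a conditioned Galton--Watson tree, and the scaling limit can be read from its Lukasiewicz path \cite{Kor}. Our weights sit at the vertices, and adjacent vertices interact, so the dual tree has no branching property. The weight does, however, factorize exactly across certain diagonals, which we call necks. The blocks delimited by the necks form a Galton--Watson tree.

The difficulty is that the blocks cannot be counted explicitly. A priori their size could have a heavy tail, which would change the exponent and could produce macroscopic blocks. We exclude this in three steps. First, the location of the zeros of matching polynomials, as in Heilmann and Lieb \cite{HL}, shows that cutting along an arbitrary diagonal changes the weight by a factor which is only polynomial in the degrees of its endpoints. Second, a Fredholm equation shows that degrees have exponential tails. Third, an inequality modeled on the tree-graph bounds of Aizenman and Newman \cite{AN} turns a first moment estimate for the blocks into exponential moments.

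Section \ref{sec:discrete} contains the coding by triangulations and the block decomposition. The first two steps are carried out in Section \ref{sec:weights}. The third one and the proof of \eqref{eq:main} occupy Section \ref{sec:enum}. The scaling limit is established in Section \ref{sec:limit}.

We write $f\lesssim g$ if $f\le Mg$ for an absolute constant $M$, and $f\asymp g$ if $f\lesssim g$ and $g\lesssim f$. Inequalities between formal series are understood coefficient by coefficient. We abbreviate $\{x,y\}$ and $\{v,x,y\}$ to $xy$ and $vxy$.

\section{The discrete setting: Collections and triangulations}\label{sec:discrete}

\subsection{Decorated triangulations}

Let $\T_n$ be the set of triangulations of $P_n$, and $\T=\bigcup_{n\ge3}\T_n$. The \emph{edges} of $T\in\T_n$ are its sides and its diagonals, its \emph{root side} is $\{n,1\}$, and $|T|=n-2$ is its number of triangles. Any triangulated polygon with a distinguished side is identified with an element of $\T$ by labeling its vertices clockwise.

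Let $v$ be a vertex of $T$ incident to $d=d_v$ diagonals, and list its neighbors clockwise as $u_0=v+1,u_1,\dots,u_d,u_{d+1}=v-1$. They span a convex polygon $\Pi_v$, reduced to a segment if $d=0$. We identify the diagonals at $v$ with $[d]$ through $i\mapsto vu_i$.

\begin{defn}
A \emph{decoration} of $T$ is a family $\sigma=(\sigma_v)$, where $\sigma_v$ is a triangulation of $\Pi_v$, viewed as a set of $2d_v+1$ edges. The diagonal $vu_i$ is an \emph{ear at $v$} if $u_{i-1}u_{i+1}\in\sigma_v$. A diagonal is a \emph{square} if it is an ear at both of its endpoints. The number of squares is denoted by $\sq(T,\sigma)$.
\end{defn}

Call $U\subset[d]$ \emph{sparse} if it contains no two consecutive integers. The set $E_v$ of ears at $v$ is always sparse. Deleting the vertices $u_i$, $i\in U$, gives
\begin{equation}\label{eq:ears}
\#\{\sigma_v;\ U\subset E_v\}=C_{d-|U|}\qquad\text{for every sparse }U.
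\end{equation}
For the rest of the article we fix $t\in\{1/2,1\}$ and set
\[
Z(T)=\sum_\sigma t^{\sq(T,\sigma)},\qquad A(z)=\sum_{T\in\T}Z(T)z^{|T|}.
\]
The weight $Z$ is invariant under rotations and reflections. For $t=1$, formula \eqref{eq:h} says that $A(z)=\sum h_nz^{n-2}$.

\subsection{Coding maximal collections}

We use the following case of \cite[Theorem 3.3]{OPS}. Every maximal collection of triples of $[n]$ has $3n-8$ elements, and any two of them are linked by a sequence of \emph{mutations}. A mutation applies to a collection containing $sab,sbc,scd,sda$ and $sac$, where $a,b,c,d$ are cyclically ordered elements of $[n]\setminus\{s\}$, and it replaces $sac$ by $sbd$.

For a decorated triangulation, put
\[
\Phi(T,\sigma)=\{vxy;\ v\in[n],\ xy\in\sigma_v\}.
\]
This is an instance of the lifting considered in \cite{Gal}. We give a direct treatment, because we need the fibers of $\Phi$.

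\begin{prop}\label{prop:coding}
The map $\Phi$ sends the decorated triangulations of $P_n$ onto the maximal collections of triples of $[n]$. The fiber containing $(T,\sigma)$ has exactly $2^{\sq(T,\sigma)}$ elements.
\end{prop}

Consequently, for $t=1/2$ we have $A(z)=\sum a_nz^{n-2}$, and the image under $\Phi$ of the law proportional to $t^{\sq}$ is uniform.

\begin{proof}
In a triangulation of a polygon, every $3$-cycle bounds a triangle, every $4$-cycle has exactly one diagonal, and two vertices have at most two common neighbors.

Set $\CC=\Phi(T,\sigma)$. The edges $u_iu_{i+1}$ of the $\sigma_v$ produce the $n-2$ triangles of $T$. If $xy$ is one of the $d_v$ other edges of $\sigma_v$, then $x$ and $y$ are not adjacent in $T$, so $v$ is the only element of $vxy$ adjacent to the two others. Hence $|\CC|=n-2+\sum_vd_v=3n-8$, and
\begin{equation}\label{eq:recover}
\text{for neighbors $x,y$ of $v$,}\qquad vxy\in\CC\iff xy\in\sigma_v.
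\end{equation}

Suppose that $I,J\in\CC$ come from $\sigma_v$ and $\sigma_w$ and are not weakly separated. Take crossing chords $ac\subset I\setminus J$ and $bd\subset J\setminus I$. There is a path of $T$ from $a$ to $c$ whose only possible inner vertex is $v$, and one from $b$ to $d$ whose only possible inner vertex is $w$. By planarity they share a vertex. This vertex lies in $I\cap J$, so it is inner to both paths. Thus $v=w$ and $ac,bd\in\sigma_v$, which is absurd. So $\CC$ is weakly separated, and it is maximal because of its cardinality.

Let $ac$ be a square, with adjacent triangles $abc$ and $acd$, so that $bd\in\sigma_a\cap\sigma_c$. We \emph{flip} it as follows. Replace $ac$ by $bd$ in $T$. Remove $bc,cd$ from $\sigma_a$ and $ab,ad$ from $\sigma_c$. Add $ad,cd$ to $\sigma_b$ and $ab,bc$ to $\sigma_d$. The result is a decorated triangulation. It has the same image $\CC$, since only triples contained in $\{a,b,c,d\}$ are involved, and all four are present before and after.

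A pair which is not an edge of $T$ lies in at most two members of $\CC$. A diagonal $ac$ lies in two triangles of $T$. Its other occurrences in $\CC$ correspond to the diagonals of $\sigma_a$ at $c$ and to the diagonals of $\sigma_c$ at $a$, so there are none if and only if $ac$ is a square. Therefore the diagonals of $T$ which are not squares are exactly the pairs, other than sides, lying in at least three members of $\CC$. They form a dissection $D$ which depends only on $\CC$. No triangle is bounded by two squares, because ear sets are sparse. Hence the faces of $D$ are triangles and $\sq(T,\sigma)$ quadrilaterals. By \eqref{eq:recover}, an element of the fiber is determined by a choice of one diagonal in each quadrilateral, and flips realize all choices.

To prove surjectivity, it suffices to check that the image of $\Phi$ is stable under mutations. Suppose that $\CC$ contains $sab,sbc,scd,sda,sac$. The pairs $sa$ and $sc$ lie in three members, so they are edges of $T$. If $sb$ is not an edge, then $sab$ comes from $\sigma_a$ and $sbc$ comes from $\sigma_c$. In that case $s,a,b,c$ is a $4$-cycle of $T$ whose diagonal $ac$ is a square. After flipping it, $sb$ is an edge and $ac$ is not. The same reasoning applied to $d$ then shows that $sd$ is an edge. By symmetry between $b$ and $d$, we may thus assume that $a,b,c,d$ are all neighbors of $s$. By \eqref{eq:recover}, $\sigma_s$ contains $ab,bc,cd,da,ac$, and replacing $ac$ by $bd$ in $\sigma_s$ performs the mutation.
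\end{proof}

\subsection{Necks and blocks}

\begin{defn}
A \emph{neck} is a diagonal $ac$ such that $d_a=1$, $d_c=3$, and $ac$ is the middle diagonal at $c$. A \emph{bud} is a side $ac$ with $d_a=0$ and $d_c=1$. It is positive if $a$ precedes $c$ clockwise, and negative otherwise. A \emph{block} is a triangulation with a possibly empty set of pairwise disjoint marked buds, such that each of its necks has an endpoint on a marked bud.
\end{defn}

Cutting along a neck produces two buds of opposite signs, and gluing two triangulations along buds of opposite signs produces a neck. We shall often use the following two facts.
\begin{itemize}
\item[(N1)] Distinct necks have no common endpoint.
\item[(N2)] Suppose that $T$ is obtained from $T'$ by gluing triangulations along some sides. A diagonal of $T'$ with no endpoint on these sides is a neck of $T'$ if and only if it is a neck of $T$.
\end{itemize}
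They show that cutting $T$ along all its necks, and marking the new sides, produces blocks. Conversely, if blocks are glued in a tree-like fashion along all their marked buds, then the necks of the result are exactly the glued sides. The block containing the root side is the \emph{root block}.

Let $b$ be a block with $m(b)$ marked buds. Put $\kappa=1$ if $t=1/2$ and $\kappa=5/4$ if $t=1$, and define
\[
w(b)=\kappa^{m(b)/2}\sum t^{\sq}.
\]
In this sum we choose $\sigma_v$ for each vertex $v$ outside the marked buds. For each marked bud $ac$, we choose freely whether the unique diagonal at $c$ is declared to be an ear at $c$ or not.

\begin{lem}\label{lem:factor}
The weight $Z(T)$ is the product of $w(b)$ over the blocks $b$ of $T$.
\end{lem}

\begin{proof}
Let $ac$ be a neck. There is one choice for $\sigma_a$, and $ac$ is an ear at $a$. The five choices for $\sigma_c$ have ear sets $\{1\},\{3\},\{1,3\},\{2\},\{2\}$. In the last two cases $ac$ is a square and contributes a factor $t$. Apart from this factor, $t^{\sq}$ depends on $\sigma_c$ only through the pair $(\mathbf 1_{1\in E_c},\mathbf 1_{3\in E_c})$. If $t=1/2$, each of the four values of this pair receives total weight $1$. Summing over $\sigma_c$ thus amounts to making one free choice on each side of the neck. If $t=1$, ears play no role, and the five choices equal $\kappa$ times the four free ones.
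\end{proof}

Suppose now that the root side of $T$ is a bud. Mark it, cut $T$ along the necks disjoint from it, and let $Z^\circ(T)$ be the product of the weights of the resulting blocks. By the preceding proof, $Z^\circ(T)$ differs from $Z(T)$ only by a factor $\sqrt\kappa$ and one free choice, so that
\begin{equation}\label{eq:Zcirc}
Z^\circ(T)\asymp Z(T).
\end{equation}
Let $U(z)=\sum Z^\circ(T)z^{|T|}$, summed over the triangulations whose root side is a positive bud. Define also
\[
B(z,u)=\sum_b w(b)z^{|b|}u^{m(b)-1},\qquad B_0(z,u)=\sum_b w(b)z^{|b|}u^{m(b)}.
\]
The first sum is over blocks whose root side is a marked positive bud, and the second over blocks whose root side is unmarked. By reflection, negative buds would give the same series $U$ and $B$. Removing the root block therefore yields
\begin{equation}\label{eq:system}
U(z)=B(z,U(z)),\qquad A(z)=B_0(z,U(z)).
\end{equation}
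The side following a marked bud is unmarked, and rerooting there gives
\begin{equation}\label{eq:BB}
uB(z,u)\le B_0(z,u).
\end{equation}

\section{The Boltzmann measure: Cuts and degrees}\label{sec:weights}

\subsection{Frozen vertices}

The Catalan numbers are the moments of the probability measure
\[
\mu(dx)=\frac1{2\pi}\sqrt{\frac{4-x}{x}}\,dx\quad\text{on }[0,4],
\]
and $4^{-j}C_j\asymp(1+j)^{-3/2}$. For $\omega\subset[d]$, set
\[
Q_{d,\omega}(x)=\sum_{U\subset\omega\text{ sparse}}(t-1)^{|U|}x^{d-|U|}.
\]

\begin{lem}\label{lem:Q}
The polynomial $Q=Q_{d,\omega}$ has the following properties.
\begin{itemize}
\item[(i)] It has nonnegative coefficients as a polynomial in $x-2$, and $Q(4)>0$.
\item[(ii)] $|Q(x)|\le(x/4)^{\lfloor d/2\rfloor}Q(4)$ for $x\in[0,4]$, and $Q(x)\ge(x/4)^dQ(4)$ for $x\ge4$.
\item[(iii)] $\int Q\,d\mu\asymp(1+d)^{-3/2}Q(4)$.
\end{itemize}
\end{lem}

\begin{proof}
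Consider the symmetric tridiagonal matrix of order $d+1$ with zero diagonal and entries $\sqrt{1-t}\,\mathbf 1_{i\in\omega}$ at the positions $(i,i+1)$. Its characteristic polynomial is $y^{1-d}Q(y^2)$, and its norm is at most $2\sqrt{1-t}\le\sqrt2$. Hence $Q(x)=\prod_{j=1}^d(x-r_j)$ with all $r_j\in[0,2]$, which gives (i). At least $\lfloor d/2\rfloor$ of the roots vanish, since sparse sets have at most $\lceil d/2\rceil$ elements. For $r\in[0,2]$, we have $|x-r|\le4-r$ when $x\in[0,4]$, and $(x-r)/(4-r)\ge x/4$ when $x\ge4$. This proves (ii), and the upper bound in (iii) follows by integration.

For $x\in[2,4]$ we have $(x-r)/(4-r)\ge(x-2)/2$. Using (ii) on $[0,2]$, we get for $d\ge1$
\[
\frac1{Q(4)}\int Q\,d\mu\ \ge\ \Bigl(1-\frac1{2d}\Bigr)^d\mu\bigl([4-1/d,4]\bigr)-2^{-\lfloor d/2\rfloor}.
\]
This is of order $d^{-3/2}$ for large $d$. Finally, expanding $t^{|E_v\cap\omega|}=\sum_{U\subset E_v\cap\omega}(t-1)^{|U|}$ and using \eqref{eq:ears} gives
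\begin{equation}\label{eq:Qint}
\int Q\,d\mu=\sum_{\sigma_v}t^{|E_v\cap\omega|}>0,
\end{equation}
which settles the finitely many remaining pairs $(d,\omega)$.
\end{proof}

Let $\beta_1,\dots,\beta_{d+1}$ be independent fair bits. We call \emph{frozen law} the law of the set $\{i\in[d];\ \beta_i=0,\ \beta_{i+1}=1\}$. This set is sparse, and it contains a given sparse set $U$ with probability $4^{-|U|}$. (It is the measure of Shearer \cite{Shearer} on a path, with parameter $1/4$.)

Let $S$ be a set of vertices of $T$, said to be frozen. Take independent random sets $(E_v)$, where $E_v$ has the frozen law if $v\in S$, and is the ear set of a uniform $\sigma_v$ otherwise. Let $\sq$ be the number of diagonals $vw$ belonging to both $E_v$ and $E_w$, and set
\[
Z_S(T)=\prod_{v\in S}4^{d_v}\prod_{v\notin S}C_{d_v}\ \E\bigl[t^{\sq}\bigr].
\]
Thus $Z_\varnothing=Z$. If $T'$ is a part of $T$, then $Z_S(T')$ refers to the vertices of $S$ which lie in $T'$.

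\begin{prop}\label{prop:cut}
Uniformly in $T$ and $S$, the following holds.
\begin{itemize}
\item[(i)] If $v\notin S$, then $Z_{S\cup\{v\}}(T)\asymp(1+d_v)^{3/2}Z_S(T)$.
\item[(ii)] If a diagonal with both endpoints in $S$ cuts $T$ into $T'$ and $T''$, then $Z_S(T)\asymp Z_S(T')Z_S(T'')$.
\item[(iii)] If $T^+$ is obtained by gluing a triangle on a side of $T$, then $Z(T^+)\asymp Z(T)$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), condition on $(E_w)_{w\ne v}$, and let $\omega$ be the set of diagonals $vw$ which belong to $E_w$. By the computation leading to \eqref{eq:Qint}, the vertex $v$ and the squares at $v$ contribute $\int Q_{d_v,\omega}\,d\mu$ if $v$ is not frozen, and $Q_{d_v,\omega}(4)$ if it is. The other factors are the same in both cases, so Lemma \ref{lem:Q}(iii) applies.

Under the frozen law, the restrictions to $\{1,\dots,j-1\}$ and $\{j+1,\dots,d\}$ depend on disjoint sets of bits. They are thus independent, and both have frozen laws. In the situation of (ii), the cut diagonal contributes $4^2$ to the prefactor and $t$ or $1$ to $t^{\sq}$. The ratio of the two sides therefore lies in $[16t,16]$.

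For (iii), freeze the endpoints of the side in $T^+$, cut off the new triangle, and unfreeze them in $T$.
\end{proof}

\subsection{The Boltzmann measure}

Given a side of a triangulation, glue on it a triangle with new vertex $c$. Then glue a triangle with new vertex $a$ on one of the two sides at $c$. This makes $ac$ a bud, whose sign we may choose. Gluing a triangulated quadrilateral along this bud, in the appropriate way, turns it into a neck. We fix one such arrangement of four triangles and call it a \emph{cap}.

By Proposition \ref{prop:cut}(iii) and \eqref{eq:Zcirc}, we have $z^2A(z)\lesssim U(z)\lesssim A(z)$. So $A$ and $U$ have the same radius of convergence $\rho$. It lies in $(0,\infty)$, because $2^{-n}\le Z(T)\le16^n$ on $\T_n$. We set $\tau=U(\rho)$.

\begin{lem}\label{lem:finite}
The series $B$ contains a monomial of degree at least $2$ in $u$. Moreover $\tau<\infty$, $A(\rho)<\infty$ and $\partial_uB(\rho,\tau)\le1$.
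\end{lem}

\begin{proof}
Glue a cap on each side of a triangle. The block containing this triangle has at least three marked buds. Rooting it at one of them, and reflecting if needed, gives the first claim. By \eqref{eq:system}, we then have $U(z)\ge\delta z^jU(z)^m$ for $z\in(0,\rho)$, with $\delta>0$ and $m\ge2$. So $U(z)$ stays bounded as $z\uparrow\rho$, and so does $A(z)$. Differentiating \eqref{eq:system} gives $U'(z)\ge\partial_uB(z,U(z))\,U'(z)$ on $(0,\rho)$, and the last claim follows by monotone convergence.
\end{proof}

The \emph{Boltzmann measure} on $\T$ gives mass $\rho^{|T|}Z(T)/A(\rho)$ to $T$.

A \emph{corridor} is a pair $(T,e)$, where $T\in\T$ and $e$ is a side other than the root side $e_0$. We call $e_0$ and $e$ its \emph{ends}, and we write $\nu(T,e)$ for the number of necks separating them.

\begin{lem}\label{lem:chi}
For every $r\ge0$, the sum $\chi_r=\sum_{\nu(T,e)\le r}\rho^{|T|}Z(T)$ over corridors is finite.
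\end{lem}

\begin{proof}
Glue a cap on $e$, and glue two triangles on $e_0$ so as to create a positive bud, which becomes the root side. We obtain, injectively, a triangulation $T^+$ with a distinguished neck disjoint from the root side. It satisfies $|T^+|=|T|+6$ and $Z^\circ(T^+)\asymp Z(T)$.

Call generation of this neck the number of cuts made in the definition of $Z^\circ(T^+)$ which lie between it and the root side, itself included. There are six new diagonals, and by (N1) and (N2) at most four old ones have become necks. So the generation is at most $r+10$. By \eqref{eq:system}, the total weight at $z=\rho$ of the triangulations counted by $U$ with a distinguished neck of generation $g$ is $\partial_uB(\rho,\tau)^g\,\tau\le\tau$. Hence $\chi_r\lesssim(r+10)\tau\rho^{-6}$.
\end{proof}

\subsection{The degree of a vertex}

Let $\alpha_j$ be the sum of $\rho^{|T|}Z(T)$ over all $T\in\T$ with $d_1=j$. The average of $d_v$ over the vertices of a triangulation is less than $2$, so rotation invariance gives
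\begin{equation}\label{eq:mean}
\sum_j j\alpha_j\le2A(\rho)<\infty.
\end{equation}

\begin{prop}\label{prop:degree}
There exists $s>1$ such that $\sum_j\alpha_js^j<\infty$.
\end{prop}

We prepare the proof by deriving an integral equation. Attach a variable $x_v$ to each vertex of $T\in\T_n$ and consider the polynomial
\begin{equation}\label{eq:poly}
\sum_M(t-1)^{|M|}\prod_{\text{diagonals }vw\notin M}x_vx_w.
\end{equation}
Here $M$ ranges over the sets of diagonals which are sparse at every vertex, that is, which contain no two edges of a triangle. Expanding $t^{\sq}$ over the subsets of the set of squares and using \eqref{eq:ears}, we see that $Z(T)$ is the integral of \eqref{eq:poly} with respect to $\mu^{\otimes n}$.

Let $Z(T;x,y)$ be obtained by setting $x_1=x$, $x_n=y$ and integrating the other variables. Put $Z(T;x)=\int Z(T;x,y)\mu(dy)$. No diagonal joins $1$ to $n$, so the same expansion gives
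\[
Z(T;x,y)=\sum_{(\sigma_v)_{1<v<n}}t^{\sq'}\,Q_{d_1,\omega_1}(x)\,Q_{d_n,\omega_n}(y).
\]
In this formula $\sq'$ counts the squares incident to neither $1$ nor $n$, and $\omega_v$ is the set of diagonals at $v$ which are ears at their other endpoint. Likewise, $Z(T;x)$ is a nonnegative combination of polynomials $Q_{d_1,\omega}(x)$. We also have $Z(T;4,4)=Z_{\{1,n\}}(T)$ and $Z(T;4)=Z_{\{1\}}(T)$.

Define the symmetric kernels
\[
R(x,y)=\sum_{T\in\T}z^{|T|}Z(T;x,y),\qquad G(x,y)=1+xyR(x,y),
\]
and write $(F\circ F')(x,y)=\int F(x,s)F'(s,y)\mu(ds)$. Erasing $M$ from $T$ leaves a dissection into triangles and $|M|$ quadrilaterals, and each such dissection arises from $2^{|M|}$ pairs $(T,M)$. Decomposing it at the face containing the root side, we obtain the identity of formal series
\begin{equation}\label{eq:kernel}
R=z\,G\circ G+2(t-1)z^2\,G\circ G\circ G.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
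We take $z=\rho$, and first check that $\widehat R(x,y)=\sum_T\rho^{|T|}|Z(T;x,y)|$ belongs to $L^2(\mu\otimes\mu)$. Let $T\in\T_n$ and $T'\in\T_{n'}$. Let $T''$ be obtained by gluing $T$ to the mirror image of $T'$ along their root sides, with $1$ matched to $1$ and $n$ to $n'$. By Lemma \ref{lem:Q}(ii) and Proposition \ref{prop:cut},
\[
\iint|Z(T;x,y)Z(T';x,y)|\,\mu(dx)\mu(dy)\lesssim
\frac{Z_{\{1,n\}}(T)\,Z_{\{1,n'\}}(T')}{(1+d_1+d'_1)^{3/2}(1+d_n+d'_{n'})^{3/2}}\asymp Z(T''),
\]
where $d'$ refers to $T'$. Pairs $(T,T')$ are in bijection with triangulations $T''$ having a distinguished diagonal at the vertex $1$. Thus $\|\widehat R\|_2^2\lesssim\sum_jj\alpha_j$, which is finite by \eqref{eq:mean}.

It follows that $G$ is a Hilbert--Schmidt kernel and, by dominated convergence, that \eqref{eq:kernel} holds almost everywhere at $z=\rho$. Let $H$ be the compact operator on $L^2(\mu)$ with kernel $\rho G+2(t-1)\rho^2G\circ G$, and let $Y$ be the operator of multiplication by the variable. For almost every $x\in(0,4)$, the function $g_x=G(x,\cdot)$ lies in $L^2(\mu)$ and satisfies
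\begin{equation}\label{eq:fredholm}
R(x,\cdot)=Hg_x,\qquad g_x=1+xYHg_x.
\end{equation}

Now set $\varphi(x)=\sum_T\rho^{|T|}Z(T;x)$. By Lemma \ref{lem:Q}(i), this is a power series in $x-2$ with nonnegative coefficients. For $x\in[2,4)$, Lemma \ref{lem:Q}(ii), Proposition \ref{prop:cut}(i) and \eqref{eq:mean} give
\begin{equation}\label{eq:halfpole}
\varphi(x)\lesssim\sum_j\alpha_j(1+j)^{3/2}\Bigl(\frac x4\Bigr)^{\lfloor j/2\rfloor}
\lesssim\sup_j\,(1+j)^{1/2}\Bigl(\frac x4\Bigr)^{\lfloor j/2\rfloor}\lesssim(4-x)^{-1/2}.
\end{equation}
In particular $\varphi$ is analytic in the disk $|x-2|<2$. Since $YH$ is compact, $(I-xYH)^{-1}$ is a meromorphic function of $x\in\mathbb C$. By \eqref{eq:fredholm},
\[
\varphi(x)=\bigl\langle H(I-xYH)^{-1}1,\,1\bigr\rangle
\]
for almost every $x\in(0,4)$, so $\varphi$ extends meromorphically to $\mathbb C$. The bound \eqref{eq:halfpole} rules out a pole at $4$. By Pringsheim's theorem, the series $\varphi(x)$ then converges for some $x>4$. For this $x$, Lemma \ref{lem:Q}(ii) and Proposition \ref{prop:cut}(i) yield $\sum_j\alpha_j(x/4)^j\lesssim\varphi(x)<\infty$.
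\end{proof}

\section{Asymptotic enumeration}\label{sec:enum}

This section is devoted to the following result.

\begin{thm}\label{thm:enum}
For $t\in\{1/2,1\}$, there exists $c\in(0,\infty)$ such that
\[
\sum_{T\in\T_n}Z(T)\sim c\,\rho^{-n}n^{-3/2}\qquad(n\to\infty).
\]
In particular, the number $a_n$ of maximal weakly separated collections of triples and the hypercatalan number $h_n$ satisfy \eqref{eq:main}.
\end{thm}

\begin{rem}
Since $A(z)=\iint R\,d\mu\,d\mu$, equation \eqref{eq:kernel} determines both sequences recursively. For $t=1/2$ it gives $1,1,5,34,259$ for $3\le n\le7$, consistently with \cite{Early}. A numerical fit of the known values of $a_n$ suggests that $\gamma$ is close to $11.45$. This estimate is not rigorous and is not used.
\end{rem}

\subsection{Corridors with frozen ends}

For a corridor, let $\widehat Z(T,e)=Z_{e_0\cup e}(T)$ be its weight when the endpoints of both ends are frozen.

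\begin{lem}\label{lem:frozen}
The sums $\widehat\chi=\sum_{\nu(T,e)\le4}\rho^{|T|}\widehat Z(T,e)$ and $\widehat A=\sum_{T\in\T}\rho^{|T|}Z_{e_0}(T)$ are finite.
\end{lem}

\begin{proof}
Call a corridor \emph{short} if its ends are at graph distance at most $3$ in $T$. Let $\Xi$ be the sum of $\rho^{|T|}\widehat Z(T,e)$ over all short corridors.

A short corridor contains a walk of length at most $5$ whose first edge is $e_0$ and whose last edge is $e$. If $\Delta$ is the largest degree along this walk, then $\widehat Z(T,e)\lesssim\Delta^6Z(T)$ by Proposition \ref{prop:cut}(i). Enumerate the walks of $T$ of length at most $5$ starting from a vertex of largest degree on them. This shows that the sum of $\Delta^6$ over all these walks is $\lesssim\sum_v(d_v+2)^{11}$. Averaging over the $n$ rotations of $T\in\T_n$, we get
\[
\Xi\lesssim\sum_n\sum_{T\in\T_n}\rho^{|T|}Z(T)\,\frac1n\sum_v(d_v+2)^{11}=\sum_j\alpha_j(j+2)^{11},
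\]
which is finite by Proposition \ref{prop:degree}. Taking for $e$ the side following $e_0$ shows that $\widehat A\lesssim\Xi$.

Consider now a corridor which is not short, with $\nu(T,e)\le4$. Let $e_0,e_1,\dots,e_m=e$ be its ends and the diagonals separating them, in order. Consecutive edges of this list share a vertex. Let $i$ be the first index with $e_i\cap e_0=\varnothing$, and $j$ the last one with $e_j\cap e_m=\varnothing$. Then $e_i$ is at distance $1$ from $e_0$, and $e_j$ is at distance $1$ from $e_m$. In particular $i<m$. If we had $j\le i$, the edges $e_{i-1},e_i,e_{i+1}$ would connect the two ends, and the corridor would be short. So $0<i<j<m$.

Cutting along $e_i$ and $e_j$ produces three corridors $T_1,T_2,T_3$, which determine $(T,e)$. The first and the third are short. The second contains no vertex of $e_0\cup e_m$, and its ends are separated by at most $8$ necks, by (N1) and (N2). Let $S=e_i\cup e_j$. We freeze $S$ in $T$, cut, and unfreeze $S$ in $T_2$ only. Proposition \ref{prop:cut} gives
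\[
\widehat Z(T,e)\lesssim\widehat Z(T_1)\,Z(T_2)\,\widehat Z(T_3)\prod_{v\in S}\Bigl(\frac{1+d_v(T_2)}{1+d_v(T)}\Bigr)^{3/2}\le\widehat Z(T_1)\,Z(T_2)\,\widehat Z(T_3).
\]
Hence $\widehat\chi\lesssim\Xi+\Xi^2\chi_8$, which is finite by Lemma \ref{lem:chi}.
\end{proof}

\subsection{The size of a block}

\begin{prop}\label{prop:exp}
There exists $s>1$ such that $B_0(s\rho,s\tau)$ and $B(s\rho,s\tau)$ are finite. Moreover $\partial_uB(\rho,\tau)=1$.
\end{prop}

\begin{proof}
Let $\eta(T)$ be the number of triangles in the root block of $T$. We claim that, for some constant $M$ and all $r\ge0$,
\begin{equation}\label{eq:treegraph}
\sum_{T\in\T}\rho^{|T|}Z(T)\binom{\eta(T)}r\le M^{r+1}.
\end{equation}
View the triangles of $T$ as the nodes of a binary tree, rooted at the triangle containing the root side. Let $X_0$ be a set of $r$ triangles of the root block. Let $X$ be the smallest set which contains $X_0$ and the root triangle and is stable under taking last common ancestors. Then $X$ is contained in the root block, and $m=|X|\le2r+1$.

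Freeze the at most $3m$ vertices of the triangles of $X$, and cut $T$ along the at most $3m$ diagonals bounding them. By Proposition \ref{prop:cut}, $Z(T)$ is at most $M_1^m$ times the product of the frozen weights of the pieces, where $M_1$ is a constant. The triangles of $X$ have weight $1$.

Every other piece has one triangle of $X$ as parent. By stability, it has at most one triangle of $X$ as a child. It is therefore either a triangulation whose frozen vertices are the endpoints of its root side, or a corridor whose frozen vertices are the endpoints of its ends. In the second case the ends are separated by no neck of $T$, hence by at most $4$ necks of the corridor, by (N1) and (N2).

The pair $(T,X_0)$ is determined by three data: the binary tree induced on $X$ (at most $4^m$ choices), the subset $X_0$ of $X$ (at most $2^m$ choices), and the piece, possibly absent, lying behind each of the $2m$ edges of triangles of $X$ which face away from the root. The left-hand side of \eqref{eq:treegraph} is thus at most
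\[
\sum_{m=1}^{2r+1}(8M_1\rho)^m\bigl(1+\widehat A+\widehat\chi\bigr)^{2m},
\]
and Lemma \ref{lem:frozen} proves the claim.

Multiplying \eqref{eq:treegraph} by $\varepsilon^r$ with $0<\varepsilon<1/M$ and summing over $r$, we get
\[
B_0\bigl((1+\varepsilon)\rho,\tau\bigr)=\sum_{T\in\T}\rho^{|T|}Z(T)(1+\varepsilon)^{\eta(T)}<\infty.
\]
Every block satisfies $m(b)\le|b|$, since marked buds are disjoint and a single triangle has none. So $B_0(s\rho,s\tau)<\infty$ for $s=\sqrt{1+\varepsilon}$, and the same holds for $B$ by \eqref{eq:BB}.

If we had $\partial_uB(\rho,\tau)<1$, the implicit function theorem applied to \eqref{eq:system} would continue $U$ analytically to a neighborhood of $\rho$. This would contradict Pringsheim's theorem. We conclude with Lemma \ref{lem:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enum}]
We apply the smooth implicit function schema \cite[Theorem VII.3]{FS} to the equation $U=B(z,U)$. Its hypotheses hold for the following reasons. The series $B$ has nonnegative coefficients, vanishes at $z=0$, and is not affine in $u$. It converges in an open polydisk containing $(\rho,\tau)$, where $B(\rho,\tau)=\tau$ and $\partial_uB(\rho,\tau)=1$. Finally $U$ is aperiodic, since its coefficients of order at least $3$ are positive.

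The conclusion is that $U$ extends analytically to a $\Delta$-domain at $\rho$, in which
\[
U(z)=\tau-\beta\sqrt{1-z/\rho}+O(|1-z/\rho|)\qquad(z\to\rho)
\]
for some $\beta>0$. Since $|U|\le\tau$ on the closed disk of radius $\rho$, we may shrink the domain so that $|z|<s\rho$ and $|U(z)|<s\tau$ in it. Then $A=B_0(z,U)$ is analytic there, and
\[
A(z)=A(\rho)-\beta\,\partial_uB_0(\rho,\tau)\sqrt{1-z/\rho}+O(|1-z/\rho|),
\]
with $\partial_uB_0(\rho,\tau)>0$. The transfer theorem \cite[Corollary VI.1]{FS} gives the stated equivalent. The assertions on $a_n$ and $h_n$ follow from Proposition \ref{prop:coding} and \eqref{eq:h}.
\end{proof}

\section{Convergence to the Brownian triangulation}\label{sec:limit}

Let $\ex$ be a standard Brownian excursion of duration $1$. For $s\le s'$, write $s\sim s'$ and $s'\sim s$ if $\ex_s=\ex_{s'}=\min_{[s,s']}\ex$. This is an equivalence relation on $[0,1]$, and $0\sim1$. The possibly degenerate chords $[e^{-2\mathrm i\pi s},e^{-2\mathrm i\pi s'}]$ with $s\sim s'$ are called \emph{leaves}, and $\mathbf L(\ex)$ is their union. Almost surely, the local minima of $\ex$ have distinct values, $\mathbf L(\ex)$ is compact, and the leaves form a maximal noncrossing family: a chord which crosses no leaf is itself a leaf \cite{Aldous1,LGP}.

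Let $(T_n,\sigma_n)$ be a random decorated triangulation of $P_n$ with law proportional to $t^{\sq}$, and set $\CC_n=\Phi(T_n,\sigma_n)$. We identify $T_n$ with the union of its edges.

\begin{thm}\label{thm:limit}
For $t\in\{1/2,1\}$, we have
\[
\bigl(T_n,K(\CC_n)\bigr)\xrightarrow[n\to\infty]{(d)}\bigl(\mathbf L(\ex),\mathbf L(\ex)\bigr)
\]
for the Hausdorff distance. In particular, taking $t=1/2$, uniform maximal weakly separated collections of triples converge to the Brownian triangulation.
\end{thm}

\subsection{The tree of blocks}

The blocks of a triangulation form a plane tree rooted at the root block, children being ordered clockwise. Number them $0,\dots,N-1$ in lexicographical order. Mark the block $i$ by $(\xi_i,\eta_i)$, its numbers of children and of triangles. It contains $\ell_i=\eta_i+1-\xi_i$ sides of the polygon other than the root side. For $0\le j\le N$, set
\[
W_j=\sum_{i<j}(\xi_i-1),\qquad\Lambda_j=\sum_{i<j}\ell_i=\sum_{i<j}\eta_i-W_j.
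\]
Thus $W$ is the Lukasiewicz path of the tree.

By Lemma \ref{lem:factor}, the total weight of the triangulations with a given marked tree is a product of one coefficient of $B_0$ and $N-1$ coefficients of $B$. Under the Boltzmann measure, the marks may therefore be generated as an infinite independent sequence, stopped at $N=\min\{j;\ W_j=-1\}$, with
\[
\E\bigl[z^{\eta_0}u^{\xi_0}\bigr]=\frac{B_0(\rho z,\tau u)}{A(\rho)},\qquad
\E\bigl[z^{\eta_i}u^{\xi_i}\bigr]=\frac{B(\rho z,\tau u)}{\tau}\quad(i\ge1).
\]
By Proposition \ref{prop:exp}, these variables have exponential moments and $\E[\xi_1]=1$. The variance $\varsigma^2$ of $\xi_1$ is positive by Lemma \ref{lem:finite}. The marked tree of $T_n$ is obtained by conditioning on $\sum_{i<N}\eta_i=n-2$.

\begin{prop}\label{prop:luka}
For the tree of blocks of $T_n$, we have $N\to\infty$ and $\max_{j\le N}|\Lambda_j/n-j/N|\to0$ in probability. Moreover,
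\[
\Bigl(\frac{W_{\lfloor Ns\rfloor}}{\varsigma\sqrt N};\ 0\le s\le1\Bigr)\xrightarrow[n\to\infty]{(d)}\ex
\]
in the Skorokhod space.
\end{prop}

\begin{proof}
Consider first the infinite independent sequence. Outside an event of probability $O(n^{-2})$, we have $\max_{i\le n}(\xi_i+\eta_i)\le(\log n)^2$ and
\[
\max_{j\le n}\Bigl|\sum_{i<j}\eta_i-j\,\E[\eta_1]\Bigr|\le n^{3/4},\qquad
\max_{j\le n}\Bigl|\sum_{i<j}(\xi_i-1)^2-j\varsigma^2\Bigr|\le n^{3/4}.
\]
This follows from the exponential moments, and from the inequalities of Doob and Rosenthal with exponent $8$. By Theorem \ref{thm:enum}, the conditioning event has probability of order $n^{-3/2}$. These bounds thus hold for $T_n$ with probability tending to one. As $N\le n$, we deduce that $N/n\to1/\E[\eta_1]$ and that $n^{-1}\sum_{i<j}\eta_i-j/N\to0$ uniformly in $j\le N$, in probability.

Now condition further on $N$, on the mark of the root, and on the multiset of the other marks. The order of these $N-1$ marks is uniform among those for which the walk with steps $\xi_i-1$ first reaches $-\xi_0$ at its last step. By the cycle lemma \cite[Section 6.1]{Pitman}, such an order can be produced as follows. Take a uniform permutation of the marks, let $m$ be the minimum of the associated walk, and shift cyclically at the first hitting time of a level chosen uniformly in $\{m,\dots,m+\xi_0-1\}$.

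Recall from \cite[Theorem 24.1]{Bill} the invariance principle for sampling without replacement. If finite families of reals have sum $0$, sum of squares $1$ and largest absolute value tending to $0$, then the partial sums of their uniform permutations converge to the Brownian bridge. After centering and normalizing the steps, the above bounds show that the permuted walk, divided by $\varsigma\sqrt N$, converges to the Brownian bridge. Since $\xi_0=o(\sqrt N)$, the rescaled time of the shift converges jointly to the almost surely unique time at which the bridge is minimal. The bridge shifted at this time is a Brownian excursion \cite{Vervaat}. This proves the convergence of $W$. In particular $\max_j|W_j|/n\to0$ in probability, which gives the assertion on $\Lambda$.
\end{proof}

\subsection{Convergence of the chords}

We follow the scheme of \cite[Section 3.2.1]{Kor}: the Lukasiewicz path provides enough chords, and maximality excludes any other. Two additional points require care. The position of a neck depends on the shapes of the ancestral blocks, and $K(\CC_n)$ is larger than $T_n$.

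\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Skorokhod's representation theorem, we may assume that the convergences of Proposition \ref{prop:luka} hold almost surely. The convergence of the paths is then uniform, since $\ex$ is continuous.

Let $1\le i<N$ and $i'=\min\{j>i;\ W_j<W_i\}$. The block $i$ and its descendants are the blocks $i,\dots,i'-1$. Its strict ancestors are the blocks $l<i$ with $W_l=\min_{[l,i]}W$. Let $p<p'$ be the endpoints of the neck joining the block $i$ to its parent. The sides between the vertices $1$ and $p$ all belong to blocks $l<i$. They include all the sides of $P_n$ in those blocks $l<i$ which are not ancestors of $i$. Hence
\begin{equation}\label{eq:position}
p'-p=\Lambda_{i'}-\Lambda_i,\qquad 0\le\Lambda_i-(p-1)\le\sum_{l\text{ strict ancestor of }i}\ell_l.
\end{equation}

Suppose that $i$ depends on $n$, with $i/N\to\alpha$ and $i'/N\to\beta$. The ratios $l/N$, for ancestors $l$ of $i$, can accumulate only in the compact set $\{r\le\alpha;\ \ex_r=\min_{[r,\alpha]}\ex\}$. Almost surely this set has Lebesgue measure zero for every $\alpha$, because for almost every $r$ the excursion goes below $\ex_r$ immediately after $r$. The measures $n^{-1}\sum_l\ell_l\delta_{l/N}$ converge weakly to Lebesgue measure on $[0,1]$. The last sum in \eqref{eq:position} is therefore $o(n)$, and
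\begin{equation}\label{eq:neck}
p/n\to\alpha,\qquad p'/n\to\beta.
\end{equation}

Call $(\alpha,\beta)$ \emph{regular} if it is an excursion interval of $\ex$ above a level $h>0$ which is not the value of a local minimum. In that case $\ex$ takes values below $h$ immediately before $\alpha$ and immediately after $\beta$. Put $j=\lfloor N(\alpha+\beta)/2\rfloor$. Let $l$ be the last index before $j$ with $W_l<h\varsigma\sqrt N$, and let $i$ minimize $W$ on $[l+1,j]$. Then $l/N\to\alpha$ and, for large $n$,
\[
h\varsigma\sqrt N\le W_i\le W_{l+1}=(h+o(1))\,\varsigma\sqrt N,\qquad i'>j.
\]
It follows that $i/N\to\alpha$ and $i'/N\to\beta$. By \eqref{eq:neck}, the leaf associated with $(\alpha,\beta)$ is a limit of necks of $T_n$.

Every pair $s<s'$ with $s\sim s'$ is a limit of regular pairs. Indeed, if $\ex>\ex_s$ on $(s,s')$, we use levels $h$ decreasing to $\ex_s$. Otherwise $\ex_s$ is the value of a local minimum in $(s,s')$. Then neither $s$ nor $s'$ is a local minimum, and we use levels increasing to $\ex_s$. Degenerate leaves are limits of sides. So every leaf is a limit of edges of $T_n$.

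Conversely, suppose that edges of $T_n$ converge to a chord along a subsequence. This chord crosses no leaf, for otherwise two edges of $T_n$ would cross for some large $n$. By maximality it is a leaf. Now let $x_n$ and $y_n$ belong to a common member of $\CC_n$. By the definition of $\Phi$, they are joined by a path of at most two edges of $T_n$. Since $\sim$ is transitive, every subsequential limit of the chords $[x_n,y_n]$ is again a leaf.

We have shown that every point of $\mathbf L(\ex)$ is a limit of points of $T_n$, and that every accumulation point of the sets $K(\CC_n)$ lies in $\mathbf L(\ex)$. The triangles of $T_n$ belong to $\CC_n$, so $T_n\subset K(\CC_n)$. As the disk is compact, both sequences converge to $\mathbf L(\ex)$ for the Hausdorff distance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} \textbf{36} (1984), 107--143.

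\bibitem{Aldous1} D. Aldous, Triangulating the circle, at random, \emph{Amer. Math. Monthly} \textbf{101} (1994), 223--233.

\bibitem{Aldous2} D. Aldous, Recursive self-similarity for random trees, random triangulations and Brownian excursion, \emph{Ann. Probab.} \textbf{22} (1994), 527--545.

\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}, 1st ed., Wiley, New York, 1968.

\bibitem{CK} N. Curien and I. Kortchemski, Random non-crossing plane configurations: a conditioned Galton--Watson tree approach, \emph{Random Structures Algorithms} \textbf{45} (2014), 236--260.

\bibitem{DKK} V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, On maximal weakly separated set-systems, \emph{J. Algebraic Combin.} \textbf{32} (2010), 497--531.

\bibitem{Early} N. Early, From weakly separated collections to matroid subdivisions, arXiv:1910.11522.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge Univ. Press, Cambridge, 2009.

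\bibitem{Gal} P. Galashin, Plabic graphs and zonotopal tilings, \emph{Proc. Lond. Math. Soc.} \textbf{117} (2018), 661--681.

\bibitem{HL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} \textbf{25} (1972), 190--232.

\bibitem{Kor} I. Kortchemski, Random stable laminations of the disk, \emph{Ann. Probab.} \textbf{42} (2014), 725--759.

\bibitem{LZ} B. Leclerc and A. Zelevinsky, Quasicommuting families of quantum Pl\"ucker coordinates, \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{181} (1998), 85--108.

\bibitem{LGP} J.-F. Le Gall and F. Paulin, Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere, \emph{Geom. Funct. Anal.} \textbf{18} (2008), 893--918.

\bibitem{OPS} S. Oh, A. Postnikov and D. E. Speyer, Weak separation and plabic graphs, \emph{Proc. Lond. Math. Soc.} \textbf{110} (2015), 721--754; arXiv:1109.4434.

\bibitem{OS} J. A. Olarte and F. Santos, Hypersimplicial subdivisions, arXiv:1906.05764.

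\bibitem{Pitman} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. \textbf{1875}, Springer, Berlin, 2006.

\bibitem{Post} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Scott} J. Scott, Quasi-commuting families of quantum minors, \emph{J. Algebra} \textbf{290} (2005), 204--220.

\bibitem{Shearer} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} \textbf{5} (1985), 241--245.

\bibitem{Vervaat} W. Vervaat, A relation between Brownian bridge and Brownian excursion, \emph{Ann. Probab.} \textbf{7} (1979), 143--149.

\end{thebibliography}

\end{document}
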